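\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[A short proof for the $L_p$ dual Minkowski problem]{A short proof of existence in the $L_p$ dual Minkowski problem for $p>1$ and $q>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky and Fodor proved that the $L_p$ dual Minkowski problem has a solution for $p>1$ and $q>0$ by treating discrete measures first and then passing to a limit. We give a short direct proof of their theorem, for an arbitrary parameter star body and with all of its conclusions about the position of the origin. The solution is the maximizer in a single extremal problem, and its properties follow by comparing it with two explicit families of larger bodies. Neither an approximation of the measure nor an Alexandrov-type variational formula is needed.
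\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the existence theorem of B\"or\"oczky and Fodor \cite{BoF19} for the $L_p$ dual Minkowski problem with $p>1$ and $q>0$.

We work in $\R^n$, $n\geq 2$, with origin $o$, inner product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^n$ and unit sphere $S^{n-1}$. Volume is denoted by $V$, and $(n-1)$-dimensional Hausdorff measure by $\HH^{n-1}$. Let $\mathcal{K}^n_o$ consist of the compact convex sets that contain $o$, and $\mathcal{K}^n_{(o)}$ of those that have $o$ as an interior point. A convex body is understood to have interior points. Let $\mathcal{S}^n_{(o)}$ consist of the compact sets that are star shaped about $o$ and have $o$ as an interior point. The support function and the radial function are given for $u\in S^{n-1}$ by
$$
h_K(u)=\max_{x\in K}\langle x,u\rangle,\qquad \varrho_K(u)=\max\{t\geq 0:\,tu\in K\}.
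$$

Dual curvature measures are due to Huang, Lutwak, Yang, Zhang \cite{HLYZ16}, and their versions with a parameter body $Q\in\mathcal{S}^n_{(o)}$ to Lutwak, Yang, Zhang \cite{LYZ18}. For $q>0$, $K\in\mathcal{K}^n_o$ and a Borel set $\eta\subset S^{n-1}$, put
$$
\alpha_K^*(\eta)=\{u\in S^{n-1}:\,\langle\varrho_K(u)u,v\rangle=h_K(v)\mbox{ for some }v\in\eta\}.
$$
The $q$th dual curvature measure and the $q$th dual intrinsic volume are
\begin{equation}
\label{defs}
\widetilde{C}_q(K,Q,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\varrho_K^q\varrho_Q^{n-q}\,d\HH^{n-1},
\qquad
\widetilde{V}_q(K,Q)=\frac1n\int_{S^{n-1}}\varrho_K^q\varrho_Q^{n-q}\,d\HH^{n-1}.
\end{equation}
The $L_p$ dual Minkowski problem, posed in \cite{LYZ18}, asks which measures $\mu$ are of the form
$$
d\widetilde{C}_{p,q}(K,Q,\cdot)=h_K^{-p}\,d\widetilde{C}_q(K,Q,\cdot).
$$
For $q=n$, this is the $L_p$ Minkowski problem of Lutwak \cite{Lut93}, solved for $p>1$ by Chou, Wang \cite{ChW06} and Hug, Lutwak, Yang, Zhang \cite{HLYZ05}. Already in that case, the origin may be forced onto $\partial K$. The equation is therefore multiplied by $h_K^p$, and one requires in addition that
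$$
\Xi_K=\{x\in\partial K:\,\langle x,v\rangle=h_K(v)=0\mbox{ for some }v\in S^{n-1}\}
$$
have $\HH^{n-1}$ measure zero. The two existence theorems of \cite{BoF19} read as follows.

\begin{theorem}[B\"or\"oczky, Fodor]
\label{polytope}
Suppose that $p>1$, $q>0$, $p\neq q$ and $Q\in\mathcal{S}^n_{(o)}$. If the support of a finite Borel measure $\mu$ on $S^{n-1}$ is finite and lies in no closed hemisphere, then $\mu=\widetilde{C}_{p,q}(P,Q,\cdot)$ for some polytope $P\in\mathcal{K}^n_{(o)}$.
\end{theorem}

\begin{theorem}[B\"or\"oczky, Fodor]
\label{main}
Suppose that $p>1$, $q>0$, $p\neq q$ and $Q\in\mathcal{S}^n_{(o)}$. If the support of a finite Borel measure $\mu$ on $S^{n-1}$ lies in no closed hemisphere, then some $K\in\mathcal{K}^n_o$ satisfies
$$
{\rm int}\,K\neq\emptyset,\qquad \HH^{n-1}(\Xi_K)=0,\qquad d\widetilde{C}_q(K,Q,\cdot)=h_K^p\,d\mu.
$$
When $p>q$, this $K$ belongs to $\mathcal{K}^n_{(o)}$.
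\end{theorem}

The natural candidate for $K$ is, up to dilation, a maximizer of $\widetilde{V}_q(K,Q)$ subject to $\int h_K^p\,d\mu=1$. The difficulty is that the variational formulas of \cite{HLYZ16,LYZ18} assume $o\in{\rm int}\,K$. For even data this is automatic, see Huang, Zhao \cite{HuZ18}. The work on general measures closest to ours is the following.
\begin{itemize}
\item B\"or\"oczky, Fodor \cite{BoF19}, following \cite{HLYZ05}, apply the variational formula to polytopes to prove Theorem~\ref{polytope}, and obtain Theorem~\ref{main} by approximation. The passage to the limit needs the weak continuity of $\widetilde{C}_q$ on $\mathcal{K}^n_o$, a lower bound on the inradius, and two lemmas on the boundary of the limit body.
\item Gardner, Hug, Xing, Ye \cite{GHXY20} extend the existence result to the Orlicz setting, again through discrete measures and approximation.
\item Chen, Li \cite{ChL21} treat $p>0$ by means of parabolic flows. For $0<p<1$, see also Lu, Pu \cite{LuP21}.
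\item B\"or\"oczky, Liu, You \cite{BLY26} recently solved the analogous centro-sectional problem by a variational method. They point to the same difficulty with the origin in their extremal problem.
\end{itemize}

We take the maximizer $K$ for the given $\mu$, and compare it only with larger bodies. First we dilate $K$ while holding fixed the supporting halfspaces whose normals lie in a closed set $\omega$. Fatou's lemma then gives an inequality between the two sides of the equation on $\omega$, wherever the origin lies in $K$. The two sides have the same total mass, so this inequality already implies the equation. Next we take the convex hull of $K$ and $\varepsilon B^n$. This changes the constraint by $O(\varepsilon^p)$, while the gain is at least of order $\varepsilon^q$ if $o\in\partial K$, and at least of order $\varepsilon$ if $\HH^{n-1}(\Xi_K)>0$. These two comparisons replace the variational formula, the discrete problem and the whole limiting argument.

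Some of the ingredients have a history. The extremal problem is the one used for polytopes in \cite{BoF19}, and descends from the work of Minkowski, Alexandrov and Lutwak. Playing a gain of order $\varepsilon$ against a cost of order $\varepsilon^p$ is how the origin is kept inside the extremal polytope in \cite{HLYZ05,BoF19}. Our first family is a logarithmic family of Wulff shapes as in \cite{HLYZ16}, with an indicator function in place of a continuous perturbation. For polytopes, it is up to dilation the partial rescaling used by Semenov \cite{Sem22} in the Gauss image problem. For the classical Minkowski problem, a different proof that avoids Alexandrov's variational lemma appears in \cite{Par26}.

Section~\ref{secdual} records the elementary facts that we need, and Section~\ref{secmain} proves Theorem~\ref{main}. Section~\ref{secsupp} contains two supplements: Theorem~\ref{polytope}, and the normalized problem for $p=q$.

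\section{On the dual intrinsic volume and the dual curvature measure}
\label{secdual}

We use three textbook facts about convex sets, see Schneider \cite[Sections~1.2, 1.8 and 2.2]{Sch14}. The nearest point map onto a compact convex set is $1$-Lipschitz. A bounded sequence of non-empty compact convex sets has a subsequence that converges in the Hausdorff metric (Blaschke's theorem). For a convex body $K$, the boundary points $x$ with a unique exterior unit normal $\nu_K(x)$ form a Borel set $\partial'K$ of full $\HH^{n-1}$ measure in $\partial K$, on which $\nu_K$ is continuous.

Fix $q>0$ and $Q\in\mathcal{S}^n_{(o)}$. Radial functions are upper semicontinuous, and $\varrho_Q$ lies between two positive constants. Define a Borel measure on $\R^n$ by
$$
\gamma(X)=\frac qn\int_X\|x\|^{q-n}\varrho_Q(x/\|x\|)^{n-q}\,dx.
$$
It is finite on bounded sets, it satisfies $\gamma(tX)=t^q\gamma(X)$ for $t>0$, and its density has a positive lower bound on each compact subset of $\R^n\setminus\{o\}$. Polar coordinates give
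$$
\widetilde{V}_q(K,Q)=\gamma(K)\quad\mbox{for }K\in\mathcal{K}^n_o.
$$

Let us recall why \eqref{defs} defines a measure for every convex body $K\in\mathcal{K}^n_o$. The map $x\mapsto x/\|x\|$ is locally Lipschitz on $\R^n\setminus\{o\}$, so $\varrho_K(u)u\in\partial'K$ for $\HH^{n-1}$ almost all $u$ with $\varrho_K(u)>0$. Hence $\widetilde{C}_q(K,Q,\cdot)$ is the image of $\frac1n\varrho_K^q\varrho_Q^{n-q}\,d\HH^{n-1}$ under $u\mapsto\nu_K(\varrho_K(u)u)$. It is thus a Borel measure of total mass $\gamma(K)$, and it is homogeneous of degree $q$ in $K$.

Finally, we need a well-known estimate for parallel sets.

\begin{lemma}
\label{parallel}
If $K$ is a convex body, $A\subset\partial K$ is compact and $r>0$, then
$$
V\big((A+rB^n)\setminus K\big)\geq r\,\HH^{n-1}(A).
$$
\end{lemma}
\begin{proof}
For $0<s<r$, let $A_s$ be the set of points of $A+rB^n$ at distance $s$ from $K$. If $v$ is an exterior unit normal at $x\in A$, then $x+sv$ lies in $A_s$, and its nearest point in $K$ is $x$. As the nearest point map is $1$-Lipschitz, $\HH^{n-1}(A_s)\geq\HH^{n-1}(A)$. By the coarea formula \cite[Section~3.4]{EvG92} for the $1$-Lipschitz function ${\rm dist}(\cdot,K)$, the volume in question is at least $\int_0^r\HH^{n-1}(A_s)\,ds$.
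\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{secmain}

Theorem~\ref{main} will follow by scaling from a normalized statement, in which $p$ may be any positive number.

\begin{theorem}
\label{normalized}
Suppose that $p,q>0$ and $Q\in\mathcal{S}^n_{(o)}$. If the support of a finite Borel measure $\mu$ on $S^{n-1}$ lies in no closed hemisphere, then some convex body $K\in\mathcal{K}^n_o$ satisfies
\begin{equation}
\label{equation}
d\widetilde{C}_q(K,Q,\cdot)=\widetilde{V}_q(K,Q)\,h_K^p\,d\mu.
\end{equation}
Moreover, $o\in{\rm int}\,K$ if $p>q$, and $\HH^{n-1}(\Xi_K)=0$ if $p>1$.
\end{theorem}

Fix $p,q,Q,\mu$ as in Theorem~\ref{normalized}, and set
$$
\Phi(L)=\int_{S^{n-1}}h_L^p\,d\mu\quad\mbox{for }L\in\mathcal{K}^n_o.
$$

\begin{lemma}
\label{maximizer}
There is a convex body $K\in\mathcal{K}^n_o$ with $\Phi(K)=1$ such that
\begin{equation}
\label{extremal}
\gamma(L)\leq\gamma(K)\,\Phi(L)^{q/p}\quad\mbox{for all }L\in\mathcal{K}^n_o.
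\end{equation}
\end{lemma}
\begin{proof}
Every open hemisphere has positive $\mu$ measure, so the continuous function $u\mapsto\int\max\{\langle u,v\rangle,0\}^p\,d\mu(v)$ has a minimum $m>0$ on $S^{n-1}$. If $x\in L\in\mathcal{K}^n_o$, then $h_L(v)\geq\max\{\langle x,v\rangle,0\}$, and hence $\Phi(L)\geq m\|x\|^p$. The family $\{L\in\mathcal{K}^n_o:\,\Phi(L)=1\}$ is therefore bounded. It is also closed, so it is compact by Blaschke's theorem.

Take a sequence $L_j$ in this family along which $\gamma$ tends to its supremum, and which converges to some $K$. For each $\varepsilon>0$, we have $L_j\subset K+\varepsilon B^n$ for large $j$, and $\gamma(K+\varepsilon B^n)\to\gamma(K)$ as $\varepsilon\to0^+$. Thus the supremum is attained at $K$. The family contains a ball, so $\gamma(K)>0$ and ${\rm int}\,K\neq\emptyset$. For $L\neq\{o\}$, comparing $K$ with $\Phi(L)^{-1/p}L$ gives \eqref{extremal}, and the case $L=\{o\}$ is trivial.
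\end{proof}

From now on, $K$ denotes the body of Lemma~\ref{maximizer}.

\begin{lemma}
\label{solves}
The body $K$ satisfies \eqref{equation}.
\end{lemma}
\begin{proof}
Let $\omega\subset S^{n-1}$ be closed, and put $a=\int_{S^{n-1}\setminus\omega}h_K^p\,d\mu$. For $t>1$, consider
$$
K_t=\{x\in tK:\,\langle x,v\rangle\leq h_K(v)\mbox{ for all }v\in\omega\}.
$$
Since $o\in K$, we have $K\subset K_t\subset tK$. Also $h_{K_t}=h_K$ on $\omega$, and therefore
\begin{equation}
\label{cost}
\Phi(K_t)\leq 1+a(t^p-1).
\end{equation}

Let $u\in S^{n-1}\setminus\alpha_K^*(\omega)$. By definition, the point $x=\varrho_K(u)u$ satisfies $\langle x,v\rangle<h_K(v)$ for all $v\in\omega$. As $\omega$ is compact, $tx\in K_t$ for all $t$ close enough to $1$, and then $\varrho_{K_t}(u)=t\varrho_K(u)$. So the non-negative functions $(\varrho_{K_t}^q-\varrho_K^q)/(t-1)$ tend to $q\varrho_K^q$ outside $\alpha_K^*(\omega)$ as $t\to1^+$. Fatou's lemma, followed by \eqref{extremal} and \eqref{cost}, gives
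\begin{align*}
q\big(\gamma(K)-\widetilde{C}_q(K,Q,\omega)\big)
&\leq\liminf_{t\to1^+}\frac{\gamma(K_t)-\gamma(K)}{t-1}\\
&\leq\gamma(K)\lim_{t\to1^+}\frac{(1+a(t^p-1))^{q/p}-1}{t-1}=qa\,\gamma(K).
\end{align*}
Since $1-a=\int_\omega h_K^p\,d\mu$, this says that
\begin{equation}
\label{onesided}
\widetilde{C}_q(K,Q,\omega)\geq\gamma(K)\int_\omega h_K^p\,d\mu.
\end{equation}
Finite Borel measures on $S^{n-1}$ are inner regular, so \eqref{onesided} holds for all Borel sets $\omega$. Both sides equal $\gamma(K)$ for $\omega=S^{n-1}$. Applying \eqref{onesided} to a Borel set and to its complement, we see that equality always holds.
\end{proof}

\begin{lemma}
\label{origin}
If $p>q$, then $o\in{\rm int}\,K$. If $p>1$, then $\HH^{n-1}(\Xi_K)=0$.
\end{lemma}
\begin{proof}
The convex hull $L_\varepsilon$ of $K\cup\varepsilon B^n$ has support function $\max\{h_K,\varepsilon\}$. Hence $\Phi(L_\varepsilon)\leq1+\varepsilon^p\mu(S^{n-1})$, and \eqref{extremal} gives
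\begin{equation}
\label{gain}
\gamma(L_\varepsilon\setminus K)=O(\varepsilon^p)\quad\mbox{as }\varepsilon\to0^+.
\end{equation}

Suppose that $o\in\partial K$. Let $v$ be an exterior unit normal at $o$, and let $D=\{x\in B^n:\,\langle x,v\rangle>0\}$. Then $\varepsilon D\subset L_\varepsilon\setminus K$, so
$$
\gamma(L_\varepsilon\setminus K)\geq\varepsilon^q\gamma(D).
$$
As $\gamma(D)>0$, \eqref{gain} forces $p\leq q$.

Suppose that $\HH^{n-1}(\Xi_K)>0$. The set $\Xi_K$ is compact, and its definition shows that $\frac12\Xi_K\subset\Xi_K\subset\partial K$. Choose a compact $A\subset\frac12\Xi_K\setminus\{o\}$ with $\HH^{n-1}(A)>0$. Then
$$
A+\tfrac{\varepsilon}2B^n\subset\tfrac12K+\tfrac12\,\varepsilon B^n\subset L_\varepsilon.
$$
The density of $\gamma$ is at least some $c>0$ on a neighborhood of $A$. For small $\varepsilon$, Lemma~\ref{parallel} therefore yields
$$
\gamma(L_\varepsilon\setminus K)\geq c\,V\big((A+\tfrac{\varepsilon}2B^n)\setminus K\big)\geq\tfrac{c}2\,\HH^{n-1}(A)\,\varepsilon,
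$$
and \eqref{gain} forces $p\leq1$.
\end{proof}

Lemmas~\ref{maximizer}, \ref{solves} and \ref{origin} together prove Theorem~\ref{normalized}.

\begin{proof}[Proof of Theorem~\ref{main}]
As $p\neq q$, we may set $\lambda=\gamma(K)^{1/(p-q)}$. By \eqref{equation} and homogeneity,
$$
d\widetilde{C}_q(\lambda K,Q,\cdot)=\lambda^q\gamma(K)\,h_K^p\,d\mu=h_{\lambda K}^p\,d\mu.
$$
The convex body $\lambda K$ has the other required properties by Lemma~\ref{origin}, because $\Xi_{\lambda K}=\lambda\,\Xi_K$.
\end{proof}

\section{On discrete measures and the case $p=q$}
\label{secsupp}

We keep the notation of Section~\ref{secmain}.

\begin{proof}[Proof of Theorem~\ref{polytope}]
Since ${\rm supp}\,\mu$ is finite and lies in no closed hemisphere,
$$
P_0=\{x\in\R^n:\,\langle x,v\rangle\leq h_K(v)\mbox{ for all }v\in{\rm supp}\,\mu\}
$$
is a polytope. It contains $K$ and satisfies $\Phi(P_0)=1$, so $\gamma(P_0\setminus K)=0$ by \eqref{extremal}. The open set $({\rm int}\,P_0)\setminus K$ is therefore empty, and $K=P_0$. A facet through $o$ would be contained in $\Xi_K$, which Lemma~\ref{origin} rules out for $p>1$. Thus $o\in{\rm int}\,K$; so far we have not used $p\neq q$. Now take $P=\lambda K$ as in the proof of Theorem~\ref{main}, and divide its equation by $h_P^p>0$.
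\end{proof}

It is also shown in \cite{BoF19} that for $p=q>1$, the normalized equation \eqref{equation} has a solution in $\mathcal{K}^n_{(o)}$. This is not part of Theorem~\ref{main}, but it can be recovered by applying the divergent integral of \cite[Section~4]{BoF19} directly to $K$.

\begin{prop}
If $p=q>1$, then $o\in{\rm int}\,K$.
\end{prop}
\begin{proof}
Suppose that $o\in\partial K$. By Lemma~\ref{origin}, the set $G=\partial'K\setminus\Xi_K$ has full measure in $\partial K$. For $x\in G$, we have $0<\langle x,\nu_K(x)\rangle\leq\|x\|$, and hence $\varrho_K(x/\|x\|)=\|x\|$. So the radial projection is injective on $G$, and its Jacobian there is $\langle x,\nu_K(x)\rangle\|x\|^{-n}$. Put $c=\frac1n\inf\varrho_Q^{n-q}>0$. From \eqref{equation} and the area formula \cite[Section~3.3]{EvG92}, we obtain
\begin{align*}
\gamma(K)\,\mu(S^{n-1})&\geq\int_{\{h_K>0\}}h_K^{-p}\,d\widetilde{C}_q(K,Q,\cdot)\\
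&\geq c\int_G\langle x,\nu_K(x)\rangle^{1-p}\|x\|^{q-n}\,d\HH^{n-1}(x)
\geq c\int_{\partial K}\|x\|^{1-n}\,d\HH^{n-1}(x).
\end{align*}
In suitable orthonormal coordinates, $\partial K$ is near $o$ the graph of a Lipschitz function on a ball $\delta B^{n-1}$ that vanishes at the center. The last integral is thus at least a positive multiple of $\int_{\delta B^{n-1}}\|z\|^{1-n}\,dz=\infty$, a contradiction.
\end{proof}

\end{document}
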